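# Uniform approximation on hypersurfaces of degree at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock and Moshchevitin bounded the uniform exponent of simultaneous approximation on certain hypersurfaces of degree $s$. Their bound is optimal for $s=2$. We improve it for every $s\ge3$ and in every dimension, under a weaker hypothesis. For plane curves of degree $s\ge400$ we reach the bound $1-1/s$. For points on plane curves with finite linear form exponent we obtain a bound smaller than $1$ that does not depend on the degree. We also show that the value $1-1/s$ is attained in dimension $s^2$.

## 1. Introduction

Let $n\ge2$. A point $\theta\in\mathbb R^n$ is *totally irrational* if $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb Q$. Its uniform exponent $\hat\omega(\theta)$ is the supremum of the $\gamma$ for which
$$\|q\theta-a\|\le Q^{-\gamma},\qquad 1\le q\le Q,$$
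has a solution $(q,a)\in\mathbb Z^{n+1}$ for every large $Q$. Its linear form exponent $\omega^*(\theta)$ is the supremum of the $\gamma$ for which $|a_0+a\cdot\theta|\le\|a\|^{-\gamma}$ has infinitely many integer solutions. We write
$$W(\theta)=\frac1{1-\hat\omega(\theta)}.$$

### Known results

Let $\varphi$ be a rational form of degree $s$ with no nontrivial rational zero. Let $\theta\in\mathbb R^n$ be a totally irrational point on the graph of $\varphi$ or on $\{\varphi=1\}$. Using the inequality of Marnat and Moshchevitin [MM], Kleinbock and Moshchevitin [KM, Theorems 1a, 2a] proved that $\hat\omega(\theta)\le H_{n-1,s}$, the positive root of
$$1-x=x\sum_{k=1}^{n-1}\Big(\frac x{s-1}\Big)^k.$$
This root exceeds $1-1/s$. Summing the geometric series shows that their bound is equivalent to
$$W(\theta)\le s+\frac{s-1}{S_{\rm KM}},\qquad S_{\rm KM}=\sum_{k=1}^{n-1}\Big(\frac{s-1}{H_{n-1,s}}\Big)^k<\sum_{k=1}^{n-1}s^k .$$

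For $s=2$ the bound is optimal, by Roy [Ro] for conics and by Poëls and Roy [PR] in all dimensions.

For $s\ge3$ it is, to my knowledge, still the best general bound. Better ones are known on special plane curves. Lozier and Roy [LR] proved $\hat\omega(\xi,\xi^3)\le2(9+\sqrt{11})/35\approx0.7038$. Batzaya [Ba] proved $\hat\omega(\xi^l,\xi^s)\le(s-1)(s+2)/(s^2+2s-1)$ for even $s>l$. See [KM, Remark 4.1] for Batzaya's results for odd $s$. In the other direction, Moshchevitin [Mo] recently found totally irrational points with $W>2$ on every curve $(t,p(t))$ with $p\in\mathbb Q[t]$ of degree at least $3$.

### New results

**Theorem 1.** *Let $n\ge2$ and $s\ge3$. Let $f\in\mathbb Q[Y_1,\dots,Y_n]$ have degree at most $s$ and vanish identically on at most finitely many rational lines. If $\theta$ is totally irrational and $f(\theta)=0$, then*
$$W(\theta)\le s+\frac{s-1}{S}$$
*for each of the following values of $S$:*

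*(a) $S=\sum_{k=1}^{n-1}(s+1)^k$ if $s\ge4$, and $S=5\cdot3^{n-2}-1$ if $s=3$;*

*(b) $S=(s-1)^n/(e^{n+1}n!)$.*

The hypersurfaces of [KM] contain no rational line, and the value in (a) always exceeds $S_{\rm KM}$. So (a) strictly improves both theorems of [KM] for all $n\ge2$ and $s\ge3$. For fixed $n$, part (b) reduces the excess of the bound for $\hat\omega$ over $1-1/s$ from order $s^{-n}$ to $O(s^{-n-1})$.

In the plane we can go much further.

**Theorem 2.** *Let $\theta\in\mathbb R^2$ be totally irrational and lie on an algebraic curve of degree $s$ defined over $\mathbb Q$.*

*(a) If $\omega^*(\theta)<\infty$, then $\hat\omega(\theta)\le1-1/400$, whatever the value of $s$.*

*(b) If $s\ge400$, then $\hat\omega(\theta)\le1-1/s$, with no condition on $\omega^*(\theta)$.*

Part (a) is a criterion for algebraic independence: a totally irrational pair with $\hat\omega>399/400$ and $\omega^*<\infty$ is algebraically independent.

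In high dimension the main term $1-1/s$ cannot be lowered.

**Theorem 3.** *For every $s\ge3$ there is a rational form $\varphi$ of degree $s$ in $s^2$ variables, with no nontrivial rational zero, such that both $\{\varphi=1\}$ and the graph of $\varphi$ contain totally irrational points with $\hat\omega=1-1/s$.*

For these hypersurfaces, Theorems 1 and 3 determine the supremum of $\hat\omega$ with an error smaller than $s^{-s^2}$.

I do not claim that the constants in Theorems 1 and 2 are optimal. For $n=2$, Theorem 1(a) extends Batzaya's even-degree bound to all plane curves. I claim no improvement on [LR] or on Batzaya's results for their particular curves when $s<400$.

Theorem 1(a) rests on an elementary gap principle (§3). Theorems 1(b) and 2 use Roth's method with a transcendental target (§5). This requires a zero estimate that remains useful when the ratios of consecutive degrees are bounded (§4).

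## 2. Points and lines

This setup follows Davenport and Schmidt [DS]. Fix a totally irrational $\theta$ and a number $w$ with $2<w<W(\theta)$. Implied constants do not depend on the indices $i,j$, which are always assumed large.

For $x=(q,a)\in\mathbb Z^{n+1}$ with $q>0$, put $\bar x=a/q$. The height $H(V)$ of a rational subspace $V\subset\mathbb R^{n+1}$ is the covolume of $V\cap\mathbb Z^{n+1}$. We use Schmidt's inequality [Sc, Ch. I, Lemma 8A]:
$$H(U+V)\,H(U\cap V)\le H(U)\,H(V).$$

Let $z_\nu=(q_\nu,a_\nu)$ be the best approximation vectors of $\theta$, and put $\zeta_\nu=\|q_\nu\theta-a_\nu\|$. The vectors are primitive, the $q_\nu$ increase, and the $\zeta_\nu$ decrease. For large $\nu$ we have $\zeta_\nu\le q_{\nu+1}^{-1+1/w}$. Every tail of the sequence spans $\mathbb R^{n+1}$, because its span is rational and contains $(1,\theta)$.

Let $\nu_1<\nu_2<\cdots$ be the indices $\nu$ for which $z_{\nu-1},z_\nu,z_{\nu+1}$ are independent. Put
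$$x_i=z_{\nu_i},\qquad X_i=q_{\nu_i},\qquad V_i=\langle x_i,x_{i+1}\rangle,\qquad H_i=H(V_i).$$
Then $z_{\nu_i+1}\in V_i$ and $V_i\cap V_{i+1}=\mathbb Rx_{i+1}$. Let $\ell_i$ be the line through $\bar x_i$ and $\bar x_{i+1}$. No rational line contains $\theta$, so $H_i\to\infty$.

For $\nu=\nu_i$ we have
$$H_i\le\|z_\nu\wedge z_{\nu+1}\|\ll q_{\nu+1}\zeta_\nu\le\min\big(q_{\nu+1}^{1/w},\ \zeta_\nu^{-1/(w-1)}\big).$$
Together with Schmidt's inequality, this gives
$$\|\bar x_i-\theta\|\ll\delta_i:=X_i^{-1}H_i^{1-w},\qquad H_i^w\ll X_{i+1}\le H_iH_{i+1}.\tag{1}$$
In particular $h_i=\log H_i$ satisfies $h_{i+1}\ge(w-1)h_i-O(1)$, so $h_i\gg(w-1)^i$.

For the rest of this section and in §3, assume the hypotheses of Theorem 1 and let
$$w=s+(s-1)\varepsilon,\qquad\varepsilon>0.$$
Let $F$ be an integral form of degree $s$ such that $F(1,Y)$ is a nonzero constant multiple of $f$.

**Lemma 4.** *We have $1\le|F(x_i)|\ll M_i$, where $M_i=X_i^s\delta_i=(X_i/H_i^{1+\varepsilon})^{s-1}$.*

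*Proof.* The upper bound follows from $f(\theta)=0$ and (1).

Suppose $F(x_{i+1})=0$. Choose a basis $v_1,v_2$ of $V_i\cap\mathbb Z^{n+1}$ with $\|v_1\|\|v_2\|\ll H_i$, and write $x_{i+1}=a_1v_1+a_2v_2$. For large $i$, the form $F$ does not vanish identically on $V_i$. By Gauss's lemma,
$$F(T_1v_1+T_2v_2)=(a_2T_1-a_1T_2)\,Q(T_1,T_2)$$
with a nonzero integral form $Q$.

Replace $T_k$ by $T_k/\|v_k\|$. The left side now has bounded coefficients. The first factor on the right has a coefficient of size $\gg X_{i+1}/H_i$, and the second has one of size $\gg H_i^{1-s}$. Norms of polynomials of bounded degree are multiplicative up to constants. Hence $X_{i+1}\ll H_i^s$, contradicting (1). ∎

Define $E_i$ by $\log X_i=(1+\varepsilon)h_i+E_i$. Then $\log M_i=(s-1)E_i$. Lemma 4 gives $E_i\ge-O(1)$, which we use without further comment. By (1), for $j>i$,
$$h_j\ge(s-\varepsilon)h_i-E_j-O(1).\tag{2}$$

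Given $i$, let $i+1=b_1<\dots<b_{n-1}$ be the indices $b>i$ for which $V_b\not\subset U_b:=V_i+\dots+V_{b-1}$. For each of them $U_b\cap V_b=\mathbb Rx_b$, so $H(U_{b+1})\le H(U_b)H_b/X_b$. Since $H(\mathbb R^{n+1})=1$, we obtain
$$h_i\ge\sum_{k=1}^{n-1}\big(\varepsilon h_{b_k}+E_{b_k}\big).\tag{3}$$

## 3. A gap principle and the proof of Theorem 1(a)

In the next lemma we omit the index $i$ and use a prime for the index $i+1$. Put $\rho=X/H$.

**Lemma 5.** *For every large $i$, at least one of the following holds:*
$$\text{(i) }\ X'\gg X^{s+1}M^{-2};\qquad\text{(ii) }\ M^{s-2}M'\gg X'/X;\qquad\text{(iii) }\ M^2\gg\rho^{s(s-2)}.$$

*Proof.* Put $c=F(x)$, $c'=F(x')$ and $A=X'/X$. Complete $x$ to a basis $x,y$ of $V\cap\mathbb Z^{n+1}$, and write $x'=ax+by$, where $b\ne0$. Choose $t_*\in\mathbb R$ so that $y^*=t_*x+y$ has first coordinate $0$. Then
$$\|y^*\|\asymp1/\rho,\qquad x'=Ax+by^*,\qquad |b|/\rho\asymp X'\|\bar x'-\bar x\|\ll X'\delta .$$
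The polynomial $B(t)=F(tx+y)\in\mathbb Z[t]$ has an expansion
$$B(t)=\sum_{k=0}^sB_k(t-t_*)^{s-k},\qquad B_0=c,\qquad |B_k|\ll X^{s-k}\rho^{-k}.$$

*Step 1: a multiple root.* Consider the integral polynomial
$$C(\sigma)=\frac{F(\sigma x+x')-c'}{\sigma}=\sum_{k=0}^{s-1}C_k(\sigma+A)^{s-1-k}.$$
We have $F(\sigma x+x')=\sum_kB_kb^k(\sigma+A)^{s-k}$ and $|B_kb^k|\ll X^s(A\delta)^k$. Comparing coefficients gives
$$C_k=A^{k-s}c'-\sum_{j>k}A^{k-j}B_jb^j,\qquad\text{so}\qquad|C_k|\ll M'A^{k-s}+M(A\delta)^k.$$
The polynomial
$$c^{s-2}C(\tau/c)=\sum_kc^{k-1}C_k(\tau+cA)^{s-1-k}$$
is monic and lies in $\mathbb Z[\tau]$. For $1\le k\le s-1$,
$$|c^{k-1}C_k|\ll M^{s-2}M'/A+(MA\delta)^k,\qquad MA\delta=M^2X'/X^{s+1}.$$

Suppose that (i) and (ii) both fail, with sufficiently small implied constants. Then all roots of this monic polynomial lie within $1/4$ of $-cA$. The difference of two roots is an algebraic integer whose conjugates all have modulus less than $1$, so it is zero. Hence $C(\sigma)=c(\sigma-\sigma_0)^{s-1}$ with $\sigma_0\in\mathbb Q$ and $|\sigma_0+A|\le1$. Substituting $\sigma=bt-a$ gives
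$$B(t)=\kappa+c\,(t-a/b)(t-t_0)^{s-1},\qquad\kappa=c'/b^s\ne0,\qquad t_0=(a+\sigma_0)/b.$$

*Step 2: an upper bound for $|\kappa|$.* Put $\alpha=a/b-t_*=A/b$ and $\beta=t_0-t_*=(\sigma_0+A)/b$. Then $|\beta|\le|\alpha|/2$, because $A\to\infty$. Also
$$|\alpha|\gg1/(X\rho\delta)=X^{s-1}/(\rho M).$$
Since $B_{s-1}=\pm c\beta^{s-2}(\beta+(s-1)\alpha)$, we get
$$|c\alpha\beta^{s-2}|\ll X\rho^{1-s},\qquad\text{hence}\qquad|\beta|\ll(X\rho)^{-1}(M/|c|)^{1/(s-2)}.$$
Since $B_s=\kappa\pm c\alpha\beta^{s-1}$, it follows that
$$|\kappa|\ll\rho^{-s}(M/|c|)^{1/(s-2)}.$$

*Step 3: a lower bound for $|\kappa|$.* Write $t_0=p/q$ in lowest terms. By Gauss's lemma, $dB/dt=(qt-p)^{s-2}(k_1t+k_2)$ with $k_1,k_2\in\mathbb Z$ and $q^{s-2}k_1=sc$. Therefore
$$\kappa=B(t_0)=B(0)+q^{-2}\int_0^p(u-p)^{s-2}(k_1u+k_2q)\,du\ \in\ \frac1{s!\,q^2}\mathbb Z .$$
Thus $|\kappa|\gg q^{-2}\gg|c|^{-2/(s-2)}$. With Step 2 this gives $\rho^{s(s-2)}\ll M|c|\ll M^2$, which is (iii). ∎

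**Corollary 6.** *Suppose $\varepsilon<1$. For $j>i$,*
$$h_j\ge(s+1)h_i-(s-1)E_i-\tfrac52E_j-O(1),\tag{4}$$
*except possibly when $s=3$ and $E_i\ge3\varepsilon h_i-O(1)$.*

*Proof.* For $j\ge i+2$, use $(w-1)^2>(s-1)^2\ge s+1$. For $j=i+1$, apply Lemma 5.

In case (i),
$$(1+\varepsilon)h_j+E_j\ge(s+1)(1+\varepsilon)h_i-(s-3)E_i-O(1),$$
which implies (4).

In case (ii), the bound $X'\gg H^w$ gives
$$(s^2-3s+3)E_i+(s-1)E_j\ge\big(s-1+(s-2)\varepsilon\big)h_i-O(1).$$
Multiply by $(s-1)/(s^2-3s+3)$. The coefficient of $E_j$ becomes at most $3/2$, and that of $h_i$ becomes $1+\varepsilon+(s-2-\varepsilon)/(s^2-3s+3)$. So
$$(s-1)E_i+\tfrac32E_j\ge(1+\varepsilon)h_i-O(1).$$
Adding (2) gives (4).

In case (iii), $2(s-1)E_i\ge s(s-2)(\varepsilon h_i+E_i)-O(1)$. For $s\ge4$ this is impossible when $i$ is large. For $s=3$ it is the stated exception. ∎

**Proof of Theorem 1(a).** Suppose the bound fails. Then we may take any $\varepsilon>1/S$ sufficiently close to $1/S$.

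*Case 1: $s\ge4$, or $(s,n)=(3,2)$.* Here (4) always holds. Indeed, for $(s,n)=(3,2)$ the exception and (3) would give $h_{i-1}\ge4\varepsilon h_i-O(1)$, which is impossible since $\varepsilon>1/4$.

Put $S_k=\sum_{l=0}^{n-1-k}(s+1)^l$ for $1\le k\le n-1$, and $S_n=0$. Thus $S_k\le S/(s+1)^k$, with equality for $k=1$. Set $b_0=i$. Multiply (4) for the pair $(b_{k-1},b_k)$ by $S_k$, sum over $k$, and insert the result in (3). This gives
$$\sum_{k=1}^{n-1}\lambda_kE_{b_k}\le\varepsilon S_1(s-1)E_i-(\varepsilon S-1)h_i+O(1),$$
where $\lambda_k=1-\varepsilon\big(\tfrac52S_k+(s-1)S_{k+1}\big)$.

At $\varepsilon=1/S$ we have $\lambda_k>1/(s+1)=\varepsilon S_1$. For $s\ge4$ this follows from $\lambda_k\ge1-\frac{7}{2(s+1)}$, and for $(s,n)=(3,2)$ we have $\lambda_1=3/8$. So $\lambda_k>\varepsilon S_1$ also holds for $\varepsilon$ slightly larger than $1/S$. Consequently, for some $\eta>0$ and all large $i$,
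$$E_{i+1}\le(s-1)E_i-\eta h_i .$$
This forces both $E_i\ll(s-1)^i$ and $E_i\gg h_i\gg(w-1)^i$. These are incompatible, since $w>s$.

*Case 2: $s=3$ and $r=n-2\ge1$.* For $p=b_r$ and $q=b_{r+1}$ we have
$$\varepsilon h_q+E_q+\tfrac12E_p\ge4\varepsilon h_p-O(1).$$
This follows from (4) when (4) holds for the pair $(p,q)$. Otherwise it follows from (2) and $E_p\ge3\varepsilon h_p-O(1)$. Hence (3) gives
$$h_i\ge\varepsilon\Big(\sum_{k=1}^rh_{b_k}+4h_{b_r}\Big)+\frac12\sum_{k=1}^rE_{b_k}-O(1).$$
Put $g=3-\varepsilon$ and $S'=g+\dots+g^r+4g^r$. Iterating (2), we obtain
$$h_i\ge\varepsilon S'h_i+\Big(\frac12-\frac{\varepsilon S'}g\Big)\sum_{k=1}^rE_{b_k}-O(1).$$
This is a contradiction if $1<\varepsilon S'<g/2$. By continuity it suffices to check these inequalities at $\varepsilon=1/S$, where $S=5\cdot3^r-1$. There $S'\le(11\cdot3^r-3)/2<1.1\,S$, while $g/2>1.4$. Also
$$S'\ge\frac{11\cdot3^r-3}2\Big(1-\frac r{3S}\Big)\ge S+\frac{3^r-1}2-\frac{1.1\,r}3>S.\qquad∎$$

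## 4. A zero estimate

Let $y_1,\dots,y_L$ be blocks of variables, where $y_j$ has $n_j\ge0$ variables, and put $N=\sum n_j$. Let $d_1\ge\dots\ge d_{L+1}>0$ be real numbers. Give the multi-index $k=(k_1,\dots,k_L)$ the *weight*
$$\sum_j\frac{|k_j|}{d_{j+1}}.$$
Note the shift in the subscript. The *index* of a polynomial $P$ along a variety $Y$ is the least weight of a derivative $\partial^kP$ that does not vanish identically on $Y$.

**Lemma 7.** *Let $P\ne0$ be a complex polynomial of degree at most $d_j$ in the block $y_j$, for each $j$. Let $Y\subset\mathbb C^N$ be an irreducible variety whose projection to every $\mathbb C^{n_j}$ is dominant. Then the index of $P$ along $Y$ is at most $\operatorname{codim}Y$.*

The proof follows that of Faltings' product theorem [Fa]. We keep track of a different vanishing order for each equation, as in Demailly's self-intersection inequality [De]. This cancels the factorial in Bézout's theorem.

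We use two standard facts [Fu, Ch. 12]. Suppose $c$ polynomials in $c$ variables, over an algebraically closed field, have an isolated common zero of multiplicity $\lambda$.

* If each polynomial has degree at most $D_l$ in the $l$-th variable, then $\lambda\le c!\,D_1\cdots D_c$. This is Bézout's inequality on $(\mathbb P^1)^c$.
* Give the variables, centred at the zero, positive weights $w_l$. If the polynomials have weighted orders $o_l$, then $\lambda\ge\prod o_l/\prod w_l$. For unit weights this is the usual inequality. Integer weights reduce to that case by the substitution $z_l\mapsto z_l^{w_l}$. Real weights follow by scaling and continuity.

*Proof of Lemma 7.* We use induction on $c=\operatorname{codim}Y$, the case $c=0$ being clear. Suppose that the index exceeds $c$.

We choose $P_0,\dots,P_{c-1}$, where $P_l$ is a linear combination of derivatives of $P$ of weight at most $l$. Any such $P_l$ has index greater than $c-l$ along $Y$, and in particular vanishes on $Y$.

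Suppose that all components of $\{P_0=\dots=P_{l-1}=0\}$ containing $Y$ have codimension $l<c$. These components dominate every factor. By the induction hypothesis, a general choice of $P_l$ vanishes identically on none of them. Continuing in this way, we make $Y$ a component of $\{P_0=\dots=P_{c-1}=0\}$. Let $\lambda$ be the length of $\mathcal O_{\mathbb C^N,Y}/(P_0,\dots,P_{c-1})$.

Call a set $J$ of $c$ variables *transversal* if the other variables form a transcendence basis of $\mathbb C(Y)$. For such $J$, work over the algebraic closure of the field generated by the other variables. The generic point of $Y$ is then an isolated zero of the $P_l$ in the variables $J$. Its multiplicity is $\lambda$, since the characteristic is zero. Write $j(z)$ for the block containing the variable $z$. For any transversal sets $J$ and $J'$, the two facts give
$$c!\prod_{z\in J'}d_{j(z)+1}<\lambda\le c!\prod_{z\in J}d_{j(z)}.\tag{5}$$

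Let $\mathcal K_{\le j}$ and $\mathcal K_{\ge j}$ be the subfields of $\mathbb C(Y)$ generated by the blocks of number at most $j$ and at least $j$. Let $J$ be the complement of the transcendence basis chosen greedily from the first block onwards. Let $J'$ be the complement of the one chosen greedily from the last block backwards.

The two fields generate $\mathbb C(Y)$, and both contain the $n_j$ algebraically independent coordinates of $y_j$. Therefore
$$\operatorname{trdeg}\mathcal K_{\le j}+\operatorname{trdeg}\mathcal K_{\ge j}\ge N-c+n_j.$$
With the obvious notation, this says $|J_{\le j}|+|J'_{\ge j}|\le c$, that is, $|J_{\le j}|\le|J'_{\le j-1}|$. So the $l$-th element of $J$ lies in a strictly later block than the $l$-th element of $J'$. As the $d_j$ are nonincreasing, this contradicts (5). ∎

## 5. Roth's method with a transcendental target

Call a sequence in $\mathbb Q^r$ *generic* if each nonzero polynomial vanishes at only finitely many of its terms. It makes no difference whether rational or complex coefficients are allowed.

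**Proposition 8.** *Let $\Omega\subset\mathbb C$ be a finite set with $\operatorname{trdeg}\mathbb Q(\Omega)=d$. There is a constant $C=C(\Omega)$ with the following property.*

*Let $0<t_1\le\dots\le t_{L+1}$. For $1\le j\le L$, let $0\le r_j\le n_j$ and $\gamma_j\ge0$. Write $y_j=(u_j,v_j)\in\mathbb C^{n_j-r_j}\times\mathbb C^{r_j}$, and put $z_j=v_j+A_ju_j-c_j$, where the matrix $A_j$ and the vector $c_j$ have entries in $\Omega$.*

*Let $T_\nu\to\infty$. Suppose that for each $j$ there is a bounded generic sequence $y_j^\nu\in\mathbb Q^{n_j}$ such that*

* *the coordinates of $y_j^\nu$ have a common denominator at most $\exp((\gamma_jt_j+o(1))T_\nu)$;*
* *$\|z_j(y_j^\nu)\|\le\exp(-(t_{j+1}+o(1))T_\nu)$.*

*Put $N=\sum n_j$, $R=\sum r_j$ and $\Gamma=\sum\gamma_j$, and assume $N\ge1$. Then*
$$\prod_{j=1}^L\Big(\frac{t_{j+1}}{t_j}\Big)^{r_j-d}\le C\,(LN)^d\,\frac{(N+\Gamma+2)^R}{R!}\prod_{j=1}^Ln_j!\,.\tag{6}$$

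*Proof.* Put $D=Nt_{L+1}$, $d_j=D/t_j\ge N$ and $\Theta=N+\Gamma+1$. The rational polynomials $P$ of degree at most $d_j$ in each block $y_j$ form a space of dimension at least $\prod d_j^{n_j}/n_j!$.

Express $P$ in the coordinates $(u_j,z_j)$. We require that it contain no monomial $u^az^k$ in which $k$ has weight less than $\Theta$.

The unit cubes based at these $k$ lie in the simplex of weight at most $\Theta+1$. So the number of such $k$ is at most
$$\frac{(\Theta+1)^R}{R!}\prod d_{j+1}^{r_j}.$$
The number of possible $a$ is at most $\prod(d_j+1)^{n_j-r_j}\le e\prod d_j^{n_j-r_j}$.

Each pair $(a,k)$ gives one linear condition on $P$. Its coefficients lie in the $\mathbb Q$-span of the monomials in $\Omega$ of degree at most $Ld_1$. By the growth of the Hilbert function of $\mathbb Q[\Omega]$, this span has dimension at most
$$C'(Ld_1)^d=C'(LN)^d\prod_j(t_{j+1}/t_j)^d,\qquad C'=C'(\Omega).$$
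Suppose (6) fails with $C=eC'$. Then there are fewer rational linear equations than unknowns. So there is a nonzero solution $P$ with integer coefficients, independent of $\nu$.

Let $Y$ be a minimal Zariski closed set containing $y^\nu=(y_1^\nu,\dots,y_L^\nu)$ for infinitely many $\nu$. It is irreducible, and by genericity it dominates every factor. By Lemma 7, some derivative $Q$ of $P$ of weight at most $N$ does not vanish identically on $Y$. By minimality, $Q(y^\nu)\ne0$ for infinitely many $\nu$. For these $\nu$, clearing denominators gives
$$\log|Q(y^\nu)|\ge-(\Gamma+o(1))DT_\nu .$$

On the other hand, one differentiation in block $j$ lowers the degree of a monomial in $z_j$ by at most one. So in every monomial $u^az^k$ of $Q$, the weight of $k$ is at least $\Theta-N=\Gamma+1$. Since $t_{j+1}=D/d_{j+1}$, we get
$$\log|Q(y^\nu)|\le-(\Gamma+1+o(1))DT_\nu ,$$
a contradiction. ∎

## 6. Proofs of Theorems 1(b) and 2

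Return to the sequences of §2, at first with any $2<w<W(\theta)$. Put $K_i=\max(X_i,H_i)$.

By (1), $X_i\le H_{i-1}H_i\ll X_i^{1/w}H_i$, so $K_i^{w-1}\ll H_i^w\ll X_{i+1}$. Also $\delta_i\ll K_i^{1-w}$, as one sees by treating the cases $X_i\ge H_i$ and $X_i<H_i$ separately. Hence, for fixed $\mu$ with $1<\mu<w-1$ and large $i$,
$$\|\bar x_i-\theta\|\le K_i^{-\mu},\qquad K_{i+1}\ge K_i^\mu,\qquad h_i\le\log K_i\le2h_i.\tag{7}$$

In each application there will also be a constant $G$ such that
$$K_{i+1}\le K_i^G.\tag{8}$$
Under the hypotheses of Theorem 1 with $w>s$, this follows from (3) and (7).

Given $m$ and a sequence $i_\nu\to\infty$, put $T_\nu=\log K_{i_\nu+1}$. By (8) we may pass to a subsequence along which the limits
$$\tau_j=\lim_\nu\frac{\log K_{i_\nu+j}}{T_\nu}\qquad(1\le j\le m+1)$$
exist. We shall apply Proposition 8 with
$$L=2m,\qquad t_{2j-1}=\tau_j,\qquad t_{2j}=\mu\tau_j.\tag{9}$$
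By (7), this sequence is nondecreasing.

### Proof of Theorem 1(b)

We may assume $W(\theta)>s$. Take any $w=s+(s-1)\varepsilon<W(\theta)$ with $\varepsilon>0$. Put $\mu=s-1$ and $\Omega=\{\theta_1,\dots,\theta_n\}$, so that $d\le n-1$.

By (3), $\varepsilon h_{i+n-1}\le h_i+O(1)$. If $m$ is a multiple of $n-1$, this and (7) give
$$\mu^m\le\tau_{m+1}\le2\varepsilon^{-m/(n-1)}.$$

For $j=1,\dots,m$ in turn, choose a minimal closed set $Z_j$ defined over $\mathbb Q$ that contains infinitely many of the points $\bar x_{i_\nu+j}$. Pass to the subsequence lying in it. The set $Z_j$ is irreducible over $\mathbb Q$ and contains $\theta$. The polynomial $f$ vanishes at $\theta$ but, by Lemma 4, not on all of $Z_j$. Hence $\dim Z_j\ge d+1$.

Choose $d+1$ coordinates that are algebraically independent on $Z_j$. These coordinates of $\bar x_{i_\nu+j}$ form a generic sequence. Use it as block $2j-1$, with $n_{2j-1}=r_{2j-1}=d+1$ and $\gamma_{2j-1}=1$. The target $c_{2j-1}$ consists of the same coordinates of $\theta$. Leave the even blocks empty, with $\gamma_{2j}=0$.

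Now $N=R=(d+1)m$ and $\Gamma=m$. As $m\to\infty$, inequality (6) gives
$$\mu^{(d+1)m}\tau_{m+1}^{-d}\le e^{o(m)}\big((d+1)!\,e^{d+2}\big)^m\le e^{o(m)}\big(n!\,e^{n+1}\big)^m.$$
The left side is at least $\mu^{nm}\tau_{m+1}^{1-n}\ge2^{1-n}(\varepsilon\mu^n)^m$. Therefore $\varepsilon\le n!\,e^{n+1}/(s-1)^n$, as required. ∎

### Proof of Theorem 2

Suppose that (a) or (b) fails. Choose $w$ with $400<w<W(\theta)$, and with $w>s$ in case (b). Put $\mu=399$.

We first check (8). In case (b), a plane curve contains only finitely many lines, so the hypotheses of Theorem 1 hold and (8) follows as above. In case (a), the line $\ell_i$ has an integral equation of norm $H_i\le K_i$. Its value at $\theta$ is nonzero and $O(K_iK_{i+1}^{-\mu})$. So $\omega^*(\theta)<\infty$ gives (8).

*Step 1: $1,\theta_1,\theta_2$ are linearly independent over $\overline{\mathbb Q}$.*

Otherwise some nonzero linear form $\Lambda$ with algebraic coefficients satisfies $|\Lambda(x_i)|\ll X_i^{1-\mu}$. By Schmidt's theorem [BG, Theorem 7.3.2], the inequality $0<|\Lambda(x)|\le\|x\|^{-3}$ has only finitely many solutions $x\in\mathbb Z^3$. Thus $\Lambda(x_i)=0$ for all large $i$. This is impossible, because three consecutive $x_i$ are independent.

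In particular $\operatorname{trdeg}\mathbb Q(\theta)=1$.

*Step 2: the sequence $(\bar x_i)$ is generic.*

Otherwise infinitely many $\bar x_i$, and hence $\theta$, lie on a curve $Z$ that is irreducible over $\mathbb Q$. This curve is geometrically irreducible and has some degree $\sigma\ge2$. By Faltings' theorem on rational points, its genus is at most $1$.

The rational function $\psi=dY_2/dY_1$ on $Z$ has degree at most the class of $Z$, which is at most $2\sigma$ by Riemann–Hurwitz. Logarithmic heights on a curve are asymptotically proportional to degrees [HS, §B.3]. So for $\bar x_i\in Z$, the rational number $\psi(\bar x_i)$ has denominator $O(X_i^3)$.

The point $\theta$ is not algebraic. Hence near $\theta$ the curve $Z$ is the graph of an analytic function of $Y_1$ with nonzero second derivative. Let $\bar x_i\in Z$ and put $\Delta=\|\bar x_i-\theta\|$. We have
$$\Delta\gg\|\bar x_i-\bar x_{i+1}\|\ge\frac1{X_iX_{i+1}},$$
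so (7) gives $\|\bar x_{i+1}-\theta\|=o(\Delta^2)$. The slope of $\ell_i$ therefore differs by $o(\Delta)$ from the slope of the chord joining $\bar x_i$ to $\theta$. Consequently it differs from $\psi(\bar x_i)$ by a quantity of exact order $\Delta$.

The slope of $\ell_i$ is rational with denominator at most $H_i$. It follows that $\Delta\gg H_i^{-1}X_i^{-3}\ge K_i^{-4}$, contradicting (7).

*Step 3: the lines.*

Write $\ell_i$ as $Y_2=u_iY_1+v_i$ or as $Y_1=u_iY_2+v_i$, with $|u_i|\le1$. The points $(u_i,v_i)$ are bounded and have denominator at most $K_i$. Each value occurs only finitely often. In the first chart,
$$|v_i+u_i\theta_1-\theta_2|\ll K_{i+1}^{-\mu}.\tag{10}$$
In the second chart, interchange $\theta_1$ and $\theta_2$ here and below.

The sequence $(u_i,v_i)$ need not be generic. Enumerate the $\mathbb Q$-irreducible curves $\mathcal C_k=\{\Phi_k=0\}$ in the $(u,v)$-plane, with $\Phi_k$ irreducible, and put $I_k=\{i:(u_i,v_i)\in\mathcal C_k\}$. These sets have pairwise finite intersections.

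By Step 1, the affine line $v+u\theta_1=\theta_2$ has no algebraic point. The singular points of $\mathcal C_k$ and the flexes of its nonlinear components are algebraic. So this line meets $\mathcal C_k$ in finitely many complex points, each with multiplicity at most $2$. By (10), $\Phi_k(u_i,\theta_2-u_i\theta_1)=O_k(K_{i+1}^{-\mu})$ for $i\in I_k$. Hence, for large $i\in I_k$, the point $(u_i,v_i)$ lies within $O_k(K_{i+1}^{-\mu/2})$ of one of these intersection points.

Fix $\eta>0$ with $G^\eta<399/395$. Let $\mathfrak m$ be a translation-invariant finitely additive probability measure on all subsets of $\mathbb N$. Then $\sum_k\mathfrak m(I_k)\le1$, so we can choose $k_0$ with $\sum_{k>k_0}\mathfrak m(I_k)<\eta$.

Let $\Omega$ consist of $\theta_1,\theta_2$ and the coordinates of the above intersection points for $k\le k_0$, in both charts. It generates a field of transcendence degree $1$. Note that $\Omega$ is fixed before $m$ is chosen.

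*Step 4: applying Proposition 8.*

Fix a large $m$. The set $J_\nu=\bigcup_{k_0<k\le\nu}I_k$ has measure less than $\eta$. By translation invariance there is $i_\nu\ge\nu$ such that at most $\eta m$ of the indices $i_\nu+1,\dots,i_\nu+m$ lie in $J_\nu$.

Use the scales (9). As block $2j-1$ take $\bar x_{i_\nu+j}$, with $n_{2j-1}=r_{2j-1}=2$, target $\theta$ and $\gamma_{2j-1}=1$. This is allowed by Step 2 and (7).

Put $\gamma_{2j}=1/\mu$. After passing to a subsequence, each position $j$ has a fixed chart and is of one of the following kinds for all $\nu$.

1. $i_\nu+j\notin I_1\cup\dots\cup I_\nu$. The corresponding points $(u,v)$ form a generic sequence. Take it as block $2j$, with $n_{2j}=2$, $r_{2j}=1$, and $z_{2j}$ the expression in (10).
2. $i_\nu+j\in I_k$ for a fixed $k\le k_0$. Passing to a further subsequence, we may assume that the nearby intersection point is fixed and that one of the coordinates $u,v$ takes pairwise distinct values. Take this coordinate as block $2j$, with $n_{2j}=r_{2j}=1$. Its target is the same coordinate of the intersection point.
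3. $i_\nu+j\in J_\nu$. Leave block $2j$ empty. There are at most $\eta m$ such positions.

In the first two cases the error is $O(K_{i_\nu+j+1}^{-\mu/2})$, which is smaller than required. So Proposition 8 applies with $d=1$.

On the left of (6), each odd block contributes $399$. Each nonempty even block contributes $1$, and each empty one contributes at least $1/G$.

On the right we have $N\le4m$, $R\le3m$ and $\prod n_j!\le4^m$. For large $m$ we also have $N+\Gamma+2\le5.1\,m$. Hence
$$\frac{(N+\Gamma+2)^R}{R!}\le\frac{(5.1\,m)^{3m}}{(3m)!}\le(1.7\,e)^{3m}.$$
Since $4(1.7\,e)^3<395$, we conclude that
$$(399\,G^{-\eta})^m\le8\,C(\Omega)\,m^2\,395^m .$$
By the choice of $\eta$, this is false for large $m$. ∎

## 7. Proof of Theorem 3

Let $\mathcal D$ be the central division algebra of degree $s$ over $\mathbb Q$ with local invariants $1/s$ at $2$, $-1/s$ at $3$, and $0$ elsewhere. Then $\mathcal D\otimes\mathbb R=M_s(\mathbb R)$. Identify $\mathcal D$ with $\mathbb Q^{s^2}$ by a basis of a maximal order $\mathcal O$. Let $\varphi=\operatorname{Nrd}$ be the reduced norm, which has no nontrivial rational zero.

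We use three classical facts [Re, PlR].

* A number field of degree $s$ with local degree $s$ at $2$ and at $3$ embeds in $\mathcal D$.
* The algebra $\mathcal D$ has finitely many conjugacy classes of maximal orders.
* The group $\mathcal O^1$ of units of reduced norm $1$ is cocompact in $\mathrm{SL}_s(\mathbb R)$.

Put $\iota=0$ for the hypersurface $\{\varphi=1\}$ and $\iota=1$ for the graph. For a positive integer $k$ prime to $6$, the polynomial
$$\chi_k(T)=T^s+6\iota T^{s-1}+6T+6k$$
is Eisenstein at $2$ and at $3$. By the first two facts it has a root $u_k\in N_0^{-1}\mathcal O$, where the integer $N_0$ does not depend on $k$.

The complex roots of $\chi_k$ are distinct and $O(k^{1/s})$. So $u_k$ is $\mathrm{SL}_s(\mathbb R)$-conjugate to a matrix of norm $O(k^{1/s})$. By the third fact, after conjugating by an element of $\mathcal O^1$ we may assume $\|u_k\|\ll k^{1/s}$. Moreover,
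$$\operatorname{Nrd}(1+u_k/k)=(-k)^{-s}\chi_k(-k)=1-6\iota/k=1+\operatorname{Trd}(u_k)/k .$$

Choose a finite set $\Sigma\subset\mathcal D^\times$ whose conjugation operators span the same linear space as those of all of $\mathcal D^\times$. The group $\mathcal D^\times$ is Zariski dense in $\mathrm{GL}_s$, which acts irreducibly on the matrices of trace zero. Since $u_k$ is not central, its $\Sigma$-conjugates span the trace-zero subspace if $\iota=0$, and all of $\mathcal D$ if $\iota=1$. Enlarge $N_0$ so that they all lie in $N_0^{-1}\mathcal O$.

Choose integers $k_j$ prime to $6$ that grow so fast that $Q_j=\prod_{l<j}(N_0k_l)$ satisfies $\log Q_j=o(\log k_j)$. Define
$$\alpha_1=1,\qquad\alpha_{j+1}=\alpha_j(1+v_j/k_j),$$
where $v_j$ is a $\Sigma$-conjugate of $u_{k_j}$, to be chosen below. Put $p_j=\alpha_j$ if $\iota=0$, and $p_j=(\alpha_j,\operatorname{Nrd}\alpha_j)$ if $\iota=1$.

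The points $p_j$ lie on the hypersurface, and $Q_jp_j$ is integral. They converge to a point $\theta$ of the hypersurface, with
$$\|Q_j\theta-Q_jp_j\|\ll Q_jk_j^{-1+1/s}=Q_{j+1}^{-1+1/s+o(1)}.\tag{11}$$
Thus $\hat\omega(\theta)\ge1-1/s$.

*Total irrationality.* By (11), a rational affine hyperplane containing $\theta$ contains $p_j$ for all large $j$. We choose the $v_j$ to prevent this.

The increment $k_j(p_{j+1}-p_j)$ equals $\alpha_jv_j$ if $\iota=0$, and $(\alpha_jv_j,\operatorname{Nrd}(\alpha_j)\operatorname{Trd}(v_j))$ if $\iota=1$. So the available increments span the tangent space of the hypersurface at $p_j$. This tangent space determines $\alpha_j$ up to a scalar, and $\alpha_{j+1}$ is not a scalar multiple of $\alpha_j$. Hence the tangent spaces at $p_j$ and $p_{j+1}$ differ.

We can therefore leave any prescribed hyperplane within two steps. Do this along a list in which every rational affine hyperplane occurs infinitely often. The resulting $\theta$ is totally irrational.

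*The exact exponent.* Suppose $\hat\omega(\theta)>1-1/s$. Then (1) and (3) show that $\log X_{i+1}/\log X_i$ is bounded, and hence so is $\log q_{\nu+1}/\log q_\nu$. Since $1\le\|z_\nu\wedge z_{\nu+1}\|\ll q_{\nu+1}\zeta_\nu$, there is a constant $A$ with $\|q\theta-a\|\gg q^{-A}$ for all $q\ge1$ and $a\in\mathbb Z^n$. This contradicts (11), because $\log Q_j=o(\log Q_{j+1})$. Hence $\hat\omega(\theta)=1-1/s$. ∎
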